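\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Field Size and Topology in Multicast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The NC-Minor Conjecture of Yin, Wang, Li, Wang and Xue asserts that a multicast network with no $K_{q+2}$ minor attains its optimal rate over the smallest field with at least $q$ elements. We disprove it for every $q\geq 9$, and we show that networks of treewidth $q$ may need alphabets of size $2^{\Omega(q)}$, even for nonlinear codes. On the positive side, we prove that the binary field suffices for every plane network whose source and receivers lie on one face, for every rate and every number of receivers. Such a network has a single code that works over all abelian groups, and this code can be found in polynomial time.
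\end{abstract}

\section{Introduction}

In 2000, Ahlswede, Cai, Li and Yeung~\cite{ACLY} showed that a source can send $h$ messages to many receivers at once whenever it can send them to each receiver separately, provided that the vertices of the network may combine the symbols they forward. Linear combinations over a finite field are enough~\cite{LYC}, and every field with at least as many elements as there are receivers will do~\cite{Jaggi}. No fixed field suffices for all networks: already at rate $h=2$, finding a code is a graph colouring problem~\cite{FS,LL}.

It is therefore natural to ask whether a simple topology guarantees a small field. Xiahou, Li and Wu~\cite{Xiahou,XLW} studied this question for planar networks, for apex networks, and for plane networks in which all relays, or all terminals, lie on one face. At rate two, $\F_3$ suffices for planar networks and $\F_4$ for apex networks. Yin, Wang, Li, Wang and Xue~\cite{Yin} then proposed the following general statement, where $p(q)$ is the smallest prime power that is at least $q$.

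\begin{center}
\fbox{\small\begin{minipage}{11.3cm}
\noindent{\sc NC-Minor Conjecture}\\
Every multicast network without a $K_{q+2}$ minor attains its optimal rate with a code over $\F_{p(q)}$.
\end{minipage}}
\end{center}

\noindent They analysed the conjecture at rate two, where it is almost equivalent to Hadwiger's conjecture. For arbitrary rates they proved that coding has no advantage over routing when there is no $K_4$ minor. Beyond rate two the colouring model is not available, and solvability is not even monotone in the size of the field~\cite{SYLL}. To our knowledge, at these rates no bound independent of the number of receivers was known even for plane networks with all terminals on one face, the \emph{terminal co-face} networks of~\cite{XLW}.

\medskip\noindent{\bf Our results.}
We consider networks of arbitrary rate. As in~\cite{Yin}, networks are acyclic when field sizes are discussed. Our first result is that the conjecture is false, by an exponential margin.

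\begin{theorem}\label{thm:lower}
For every $q\geq 9$ there is a network of treewidth at most $q$, and hence without a $K_{q+2}$ minor, that has no solution, linear or not, over any alphabet of size at most $p(q)$. Moreover, for all sufficiently large $q$, the network can be chosen so that every solution needs an alphabet of size at least $1.08^{q}$.
\end{theorem}

The proof is in Section~\ref{sec:lower}. It uses cover-free families~\cite{EFF,KS} to force a code of length $m$ to correct any two erasures, while all traffic to the receivers passes through only $O(\log m)$ vertices. Large fields are also known to be necessary for maximally recoverable erasure codes~\cite{KLR}. Those bounds are in terms of the length of the code, whereas the point here is that the treewidth is logarithmic in the length. Our smallest counterexample has rate $10$, so Theorem~\ref{thm:lower} says nothing about rate two or about Hadwiger's conjecture.

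In view of Theorem~\ref{thm:lower}, a bound proved at rate two cannot be taken for granted at higher rates. We settle the terminal co-face case at all rates.

\begin{theorem}\label{thm:face}
Every plane network whose source and receivers are incident to a common face has a linear solution over $\F_2$. In fact, one can construct in polynomial time a code with integer coefficients that is a solution over every abelian group.
\end{theorem}

Some coding is unavoidable, since the butterfly network of~\cite{ACLY} is terminal co-face and cannot be solved by routing. The condition on the face cannot be dropped, since some planar networks need $\F_3$ (see~\cite{Yin}).

The proof of Theorem~\ref{thm:face} goes as follows. A receiver can decode when a certain determinant is invertible, and this determinant is a signed sum over the systems of disjoint paths that reach the receiver. We look for a subnetwork in which \emph{every} receiver has \emph{exactly one} such system, so that nothing can cancel. The choices to be made lie partly inside the vertices, where any incoming symbol may be passed to any outgoing arc. In Section~\ref{sec:reduction} we make these choices explicit, without losing planarity, by replacing vertices with cylindrical grids. Grids of this kind are used inside faces, to stand for edges that may be added, by Golovach, Requil\'e and Thilikos~\cite{GRT}. We then translate path systems into matchings. In Section~\ref{sec:left} we give each terminal an extremal matching, in the sense of Khuller, Naor and Klein~\cite{KNK} and Propp~\cite{Propp}. The main step, in Section~\ref{sec:unique}, shows that the union of these matchings contains no second matching for any terminal.

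A related uniqueness property is known for the \emph{reduced} plane bipartite graphs of Postnikov~\cite{Postnikov}; see Muller and Speyer~\cite{MS}. Our graphs need not be reduced. We also cannot apply the local moves of that theory, because the code has to run on the given network. Our argument only deletes edges and does not rely on those results.

\section{Definitions and preliminaries}

Graphs and digraphs are finite and loopless, and may have parallel edges. Minors, treewidth and vertex covers of a digraph are those of its underlying simple graph. Recall that a graph of treewidth at most $q$ has no $K_{q+2}$ minor.

\medskip\noindent{\bf Networks and codes.}
A \emph{network} is a triple $(G,s,T)$, where $G$ is an acyclic digraph, $s\in V(G)$ is the \emph{source}, and $T\subseteq V(G)\setminus\{s\}$ is a nonempty set of \emph{receivers}. The source and the receivers are the \emph{terminals}. The \emph{rate} is the largest $h$ such that, for each $t\in T$, there are $h$ arc-disjoint paths from $s$ to $t$. We assume that $h\geq1$.

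Let $A$ be an alphabet with at least two elements. The source holds \emph{messages} $x_1,\ldots,x_h\in A$, and each arc carries one symbol of $A$. The symbols \emph{available} at a vertex $v$ are those on the arcs entering $v$, together with the messages if $v=s$. A \emph{code} specifies the symbol on each arc as a function of the symbols available at its tail. It is a \emph{solution} if the symbols available at each receiver determine all the messages. It is \emph{linear} if $A$ is a field and the functions are linear.

An \emph{integral solution} is a solution over $\Z$ in which all encoding and decoding functions are linear with integer coefficients. The same formulas give a solution over every abelian group, and a linear solution over every field.

\begin{proposition}[\cite{Jaggi}]\label{prop:jaggi}
Suppose that each of $k$ receivers is reached by $h$ arc-disjoint paths from the source. Then, over every finite field with at least $k$ elements, some linear code delivers $h$ messages to all of them.
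\end{proposition}

\medskip\noindent{\bf Linkages.}
Let $X$ and $Y$ be disjoint sets of $h$ vertices of a digraph. An \emph{$(X,Y)$-linkage} is a set of $h$ vertex-disjoint directed paths from $X$ to $Y$. Once $X$ and $Y$ are ordered, a linkage defines a permutation, whose sign is the \emph{sign} of the linkage.

\begin{proposition}[\cite{GV,Lindstrom}]\label{prop:lgv}
In an acyclic digraph, let $B$ be the matrix whose entry $(y,x)$, for $y\in Y$ and $x\in X$, is the number of directed paths from $x$ to $y$. Then $\det B$ is the sum of the signs of the $(X,Y)$-linkages.
\end{proposition}

\medskip\noindent{\bf Plane digraphs.}
All drawings are piecewise smooth. A directed cycle in the plane is \emph{counterclockwise} if its interior is on its left, and \emph{clockwise} otherwise. A plane digraph is \emph{bimodal} if, at each vertex, the entering arcs are consecutive in the cyclic order. A \emph{corner} at a vertex is the angle between two consecutive edges. For points $a$ and $b$ of a circle, $(a,b)$ denotes the open arc running clockwise from $a$ to $b$. If a directed path in a closed disk goes from $a$ to $b$ and meets the boundary only in these two points, then it splits the disk into a left and a right side, and the left side meets the boundary in $(a,b)$.

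\section{The reduction}\label{sec:reduction}

In this section $(G,s,T)$ is a plane network of rate $h$, with $k$ receivers, whose terminals are incident to a common face.

\subsection{Replacing vertices by annuli}

On the sphere, join a point of the common face to all terminals by internally disjoint curves inside that face, and remove a small open disk around the point. What remains is a closed disk $\Delta$ containing $G$, which we view as a subset of the plane. Name the receivers so that the curves of $s,t_1,\ldots,t_k$ reach the boundary $\partial\Delta$ in clockwise order.

Replace the curve of $s$ by $h$ arcs that run side by side from $h$ new vertices on $\partial\Delta$ to $s$. The new vertices are the \emph{inputs}, and we denote their set by $O_0$. For $j\geq1$, replace the curve of $t_j$ by $h$ arcs from $t_j$ to a set $O_j$ of $h$ new vertices on $\partial\Delta$. The resulting plane digraph $G^+$ is acyclic.

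\medskip\noindent{\bf Annuli.}
Let $w$ be a vertex of $G^+$ of degree $\delta\geq4$. We may assume that its arcs are straight near $w$. Draw $\delta$ small circles $R_1,\ldots,R_\delta$ centred at $w$, numbered from the inside out, and direct them clockwise. Make each crossing of a circle with an arc a vertex, and delete $w$. We call the cylindrical grid induced by the new vertices the \emph{annulus} $D_w$. For a vertex $w$ of degree at most three, let $D_w$ be $w$ itself.

Let $D$ be the plane digraph obtained by doing this at all vertices. The arcs of $D$ between different subgraphs $D_w$ correspond bijectively to the arcs of $G^+$. Since $kh\leq|E(G)|$, the size of $D$ is polynomial in the size of $G$.

\begin{lemma}\label{lem:annuli}
The digraph $D$ is bimodal, has no counterclockwise cycle, and contains an $(O_0,O_j)$-linkage for each $j\in\{1,\ldots,k\}$.
\end{lemma}

\begin{proof}
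Each vertex of $D$ has degree at most three or is a crossing of two directed curves. Hence $D$ is bimodal.

As $G^+$ is acyclic, a directed cycle of $D$ lies in a single annulus $D_w$, and it must use an arc of some circle. Every arc of the annulus is radial or turns clockwise about $w$. So the cycle has negative winding number about $w$ and is clockwise.

Now fix $j$ and take $h$ arc-disjoint paths from $O_0$ to $O_j$ in $G^+$. At most one of them passes through any vertex of degree at most three. At a vertex $w$ of larger degree, the paths use equally many entering and leaving arcs. Read these arcs clockwise, writing an opening bracket for an entering arc and a closing bracket for a leaving one. For a suitable starting point the word is well formed. The \emph{depth} of a matched pair is one plus the number of pairs that enclose it. Route a pair of depth $d$ inwards along its entering arc to $R_d$, then clockwise along $R_d$, and then outwards along its leaving arc.

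These routes are vertex-disjoint. Two pairs that are not nested use disjoint sectors. If one pair encloses another, then the route of the enclosed pair lies strictly between the two radial parts of the other route, and strictly outside its circle. Thus we obtain a subdigraph of $D$ in which each vertex of $O_0$ has one leaving arc, each vertex of $O_j$ has one entering arc, and every other vertex has one arc of each kind or none. It contains an $(O_0,O_j)$-linkage.
\end{proof}

\subsection{From linkages to matchings}

A \emph{disk system} is a tuple $(\Gamma,I_0,\ldots,I_k)$ with the following properties.
\begin{enumerate}
\item[A.] $\Gamma$ is a plane bipartite graph, with white and black vertices, drawn in $\Delta$.
\item[B.] $I_0,\ldots,I_k$ are pairwise disjoint sets of $h$ white vertices of degree one, and their union is $\Gamma\cap\partial\Delta$.
\item[C.] Going clockwise along $\partial\Delta$, we meet first the vertices of $I_0$, then those of $I_1$, and so on.
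\end{enumerate}
A \emph{$j$-matching} is a perfect matching of $\Gamma\setminus I_j$.

We build a disk system from $D$. For each vertex $v$ of $D$ take a white vertex $v^+$. If $v$ is not an input, take also a black vertex $v^-$ and the edge $v^-v^+$, and let $M_0$ be the set of these edges. For each arc $uv$ of $D$ add an edge $u^+v^-$. Put $I_j=\{v^+\mid v\in O_j\}$. Since $D$ is bimodal, each vertex can be pulled apart into $v^-$ and $v^+$ without creating crossings; for a vertex on $\partial\Delta$ we leave only $v^+$ on the boundary. This gives a disk system, and $M_0$ is a $0$-matching.

Let $j\geq1$ and let $L$ be an $(O_0,O_j)$-linkage of $D$. Define
\[
M(L)=\{u^+v^-\mid uv\text{ is an arc of }L\}\cup\{v^-v^+\mid v\text{ is not on }L\}.
\]
This is a $j$-matching, and it determines $L$.

\begin{lemma}\label{lem:code}
Suppose that $M_0\subseteq U\subseteq E(\Gamma)$ and that $U$ contains exactly one $j$-matching for each $j\in\{0,\ldots,k\}$. Then $(G,s,T)$ has an integral solution, which can be computed from $U$ in polynomial time.
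\end{lemma}

\begin{proof}
Let $D'$ be the spanning subdigraph of $D$ formed by the arcs $uv$ with $u^+v^-\in U$. A directed cycle of $D'$ would give an $M_0$-alternating cycle in $U$, and so a second $0$-matching. Therefore $D'$ is acyclic.

Let $j\geq1$ and let $M_j$ be the $j$-matching in $U$. The path components of $M_0\triangle M_j$ give an $(O_0,O_j)$-linkage of $D'$. There is no other, because every such linkage $L$ satisfies $M(L)\subseteq U$ and hence $M(L)=M_j$.

Give the $i$-th input the value $x_i$. Give every other vertex $v$ the value
\[
y(v)=\sum_{uv\in E(D')}y(u).
\]
The vector of values on $O_j$ is $B_jx$, where $B_j$ counts the paths of $D'$ from $O_0$ to $O_j$. By Proposition~\ref{prop:lgv}, $\det B_j=\pm1$, so $B_j^{-1}$ is an integer matrix.

If an arc of $G$ corresponds to the arc $uv$ of $D$, let it carry $y(u)$. For each $w\in V(G)$, the values in $D_w$ are integer linear combinations of the values at the tails of the arcs entering $D_w$, and these are the symbols available at $w$. So we have defined a code. For the same reason $t_j$ can compute $B_jx$, and hence $x$. All coefficients of the code are numbers of paths in acyclic subdigraphs of $D$. They have polynomially many bits, and they and the matrices $B_j^{-1}$ can be computed in polynomial time.
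\end{proof}

\section{Extremal matchings}\label{sec:left}

Fix any disk system $(\Gamma,I_0,\ldots,I_k)$. Given a $j$-matching $M$, direct the edges of $M$ from black to white and all other edges from white to black, and denote the resulting digraph by $\Gamma_M$. Its directed cycles are exactly the $M$-alternating cycles. Each black vertex has exactly one leaving arc, and each white vertex has at most one entering arc. We say that $M$ is \emph{extremal} if $\Gamma_M$ has no counterclockwise cycle. The three lemmas of this section are standard in the theory of plane flows and matchings~\cite{KNK,Propp}; we prove them in the form that we need.

\begin{lemma}\label{lem:exist}
If a $j$-matching exists, then an extremal one exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Given weights $c\colon E(\Gamma)\to\Z$, let an edge $e$ count $c(e)$ when traversed from white to black and $-c(e)$ otherwise. Choose $c$ so that the boundary of each bounded face, traversed with the face on its left, has total $1$. To do so, take a spanning tree of the dual graph rooted at the unbounded face, give weight $0$ to all edges outside it, and fix the remaining weights from the leaves to the root. The total of a cycle traversed counterclockwise is now the number of faces inside it, which is positive.

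Let $M$ be a $j$-matching of maximum weight. If $C$ were a counterclockwise cycle of $\Gamma_M$, then the weight of the $j$-matching $M\triangle E(C)$ would exceed that of $M$ by the total of $C$. So $M$ is extremal.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $i\neq j$, let $M_i$ be an extremal $i$-matching, and let $M_j$ be an extremal $j$-matching. Then each component of $M_i\triangle M_j$ is a path, directed from $I_i$ to $I_j$ in $\Gamma_{M_i}$ and from $I_j$ to $I_i$ in $\Gamma_{M_j}$. It meets $\partial\Delta$ only in its ends.
\end{lemma}

\begin{proof}
Each component is a path or a cycle whose edges alternate between the two matchings. It is therefore directed one way in $\Gamma_{M_i}$ and the opposite way in $\Gamma_{M_j}$. A cycle would be counterclockwise in one of them, so all components are paths. Their ends are the vertices of $I_i\cup I_j$. In $\Gamma_{M_i}$, the edge at a vertex of $I_i$ leaves it and the edge at a vertex of $I_j$ enters it. The last claim holds because the vertices on $\partial\Delta$ have degree one.
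\end{proof}

\medskip\noindent{\bf Escape curves.}
Let $v$ be a vertex in the interior of $\Delta$. An \emph{$M$-escape} from $v$ is a simple curve in $\Delta$ from $v$ to $\partial\Delta$ that meets $\partial\Delta$ only at its end, contains no vertex other than $v$, and otherwise meets the arcs of $\Gamma_M$ only by crossing them from right to left.

\begin{lemma}\label{lem:escape}
If $M$ is extremal, then for every interior vertex $v$ and every corner at $v$ there is an $M$-escape from $v$ that starts in this corner.
\end{lemma}

\begin{proof}
Let $f$ be the face containing the corner, and let $S$ be the set of faces that can be reached from $f$ by crossing arcs of $\Gamma_M$ from right to left. Suppose that all faces in $S$ are bounded. Add up their boundaries, each traversed with its face on the left. The sum has winding number $1$ about the points of $f$. After cancellation it consists of the edges with exactly one side in $S$. By the definition of $S$, that side is the left side in $\Gamma_M$. Hence the sum decomposes into directed cycles of $\Gamma_M$. One of them has positive winding number about $f$ and is counterclockwise, a contradiction.

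So $S$ contains the unbounded face. Starting from $v$ in the given corner, follow a shortest sequence of right-to-left crossings to that face and continue in it to a point outside $\Delta$. No face is visited twice, so the curve can be chosen simple. Stop it when it first meets $\partial\Delta$.
\end{proof}

\section{Construction of the code}\label{sec:unique}

Let $(\Gamma,I_0,\ldots,I_k)$ be a disk system, and let $M_j$ be an extremal $j$-matching for each $j\in\{0,\ldots,k\}$. We first show that, as $j$ goes around the disk, the matching edge at a black vertex goes around that vertex in the same direction.

\begin{lemma}\label{lem:rotation}
Let $i<j<l$, let $b$ be a black vertex, and let $e_i\in M_i$, $e_j\in M_j$ and $e_l\in M_l$ be its edges in the three matchings. If these edges are distinct, then $e_i,e_j,e_l$ appear in this clockwise order around $b$.
\end{lemma}

\begin{proof}
For distinct $\alpha,\beta\in\{i,j,l\}$, let $P_{\alpha\beta}$ be the component of $M_\alpha\triangle M_\beta$ that contains $b$, directed as in $\Gamma_{M_\alpha}$. By Lemma~\ref{lem:paths}, it is a path from a vertex $a_{\alpha\beta}\in I_\alpha$ to a vertex $a_{\beta\alpha}\in I_\beta$, and $P_{\beta\alpha}$ is its reverse. It enters $b$ along $e_\beta$ and leaves along $e_\alpha$.

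By Lemma~\ref{lem:escape}, there is an $M_\alpha$-escape $\gamma_\alpha$ from $b$ that starts in the corner immediately counterclockwise from $e_\alpha$. This corner is on the left of $P_{\alpha\beta}$, for both choices of $\beta$. The curve cannot cross $P_{\alpha\beta}$ from left to right, so
\begin{equation}\label{eq:side}
\gamma_\alpha\setminus\{b\}\ \text{ lies strictly on the left side of }P_{\alpha\beta}.
\end{equation}
The left side of $P_{\beta\alpha}$ is the right side of $P_{\alpha\beta}$. Hence the three curves meet only in $b$.

Let $z_\alpha\in\partial\Delta$ be the end of $\gamma_\alpha$. By~\eqref{eq:side}, the point $z_i$ lies in both $(a_{ij},a_{ji})$ and $(a_{il},a_{li})$. Both arcs begin in $I_i$; the first ends in $I_j$, and the second ends further on, in $I_l$. Thus $z_i\in(a_{il},a_{ji})$. Rotating the three indices, we obtain
\[
z_i\in(a_{il},a_{ji}),\qquad z_j\in(a_{ji},a_{lj}),\qquad z_l\in(a_{lj},a_{il}).
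\]
The points $a_{il}\in I_i$, $a_{ji}\in I_j$ and $a_{lj}\in I_l$ are in clockwise order, and therefore so are $z_i,z_j,z_l$.

Simple curves from an interior point of a disk to its boundary that meet only in that point have the same cyclic order at both ends. So $\gamma_i,\gamma_j,\gamma_l$ leave $b$ in clockwise order. Each starts in the corner immediately counterclockwise from its own edge, so $e_i,e_j,e_l$ are in clockwise order too.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $U=M_0\cup\cdots\cup M_k$. For each $j\in\{0,\ldots,k\}$, the only $j$-matching contained in $U$ is $M_j$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under cyclic shifts of the indices, so it is enough to treat $M_0$. If $U$ contains another $0$-matching, then it contains the edges of an $M_0$-alternating cycle, that is, of a directed cycle $C$ of $\Gamma_{M_0}$. We show that $C$ is counterclockwise, contrary to the extremality of $M_0$.

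Each edge of $C$ outside $M_0$ belongs to $M_0\triangle M_j$ for some $j\geq1$. Let $j\geq1$ be the smallest index such that a component $P$ of $M_0\triangle M_j$ contains a vertex of $C$. By Lemma~\ref{lem:paths}, $P$ is a directed path of $\Gamma_{M_0}$ that starts in $I_0$, and so in the exterior of $C$. Let $b$ be its first vertex on $C$. The only arc entering a white vertex of $C$ is an arc of $C$. Hence $b$ is black, and $P$ enters it from the exterior of $C$ along an edge $e_j\in M_j$.

The cycle leaves $b$ along an edge $e_0\in M_0$. It enters $b$ along an edge of $U\setminus M_0$, say $e_l\in M_l$. The edges $e_0,e_j,e_l$ are distinct. Since $e_l\in M_0\triangle M_l$, the choice of $j$ gives $l\geq j$, and $l\neq j$ because $M_j$ is a matching. By Lemma~\ref{lem:rotation}, the edges $e_0,e_j,e_l$ are in clockwise order around $b$.

The clockwise angle from the leaving edge $e_0$ to the entering edge $e_l$ is on the right of $C$. It contains $e_j$, which comes from the exterior. So the interior of $C$ is on its left, and $C$ is counterclockwise.
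\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
Construct $D$, the disk system and the matching $M_0$ of Section~\ref{sec:reduction}. The digraph $\Gamma_{M_0}$ arises from $D$ by stretching each vertex $v$ other than an input into an arc $v^-v^+$. By Lemma~\ref{lem:annuli} it has no counterclockwise cycle, so $M_0$ is extremal. By the same lemma, for each $j\geq1$ there is an $(O_0,O_j)$-linkage, and hence a $j$-matching. Use Lemma~\ref{lem:exist} to compute an extremal $j$-matching $M_j$. By Lemma~\ref{lem:unique}, the set $U=M_0\cup\cdots\cup M_k$ satisfies the hypothesis of Lemma~\ref{lem:code}, which gives an integral solution in polynomial time. Reducing its coefficients modulo $2$ gives a linear solution over $\F_2$.
\end{proof}

\section{Counterexamples to the NC-Minor Conjecture}\label{sec:lower}

A family $\mathcal F$ of subsets of $\{1,\ldots,q\}$ is \emph{cover-free} if no member is contained in the union of two other members. Given such a family with $m\geq3$ members, we construct a network $N(\mathcal F)$ as follows.
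\begin{itemize}
\item[i)] Create the source $s$ and vertices $v_1,\ldots,v_q$.
\item[ii)] For each $S\in\mathcal F$, create a vertex $u_S$, one arc from $s$ to $u_S$, and one arc from $u_S$ to $v_i$ for every $i\in S$.
\item[iii)] For each unordered pair of distinct $S,S'\in\mathcal F$, create a receiver $t_{S,S'}$ and $m$ parallel arcs from $v_i$ to $t_{S,S'}$ for every $i\notin S\cup S'$.
\end{itemize}

\begin{lemma}\label{lem:network}
The network $N(\mathcal F)$ has treewidth at most $q$ and rate $m-2$. If it has a solution over a finite alphabet $A$, then $|A|\geq m-1$.
\end{lemma}

\begin{proof}
The set $X=\{s,v_1,\ldots,v_q\}$ is a vertex cover. No member of $\mathcal F$ is the whole ground set, so each vertex outside $X$ has at most $q$ neighbours. Take $X$ as a central bag, and attach to it one bag for each other vertex, consisting of that vertex and its neighbours. This is a tree decomposition of width $q$.

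There is a path from $u_R$ to $t_{S,S'}$ if and only if $R\not\subseteq S\cup S'$. As $\mathcal F$ is cover-free, this holds exactly when $R\notin\{S,S'\}$. The parallel arcs allow us to choose arc-disjoint paths from $s$ to $t_{S,S'}$ through all these $m-2$ vertices. There cannot be more, because each $u_R$ has a single entering arc. So the rate is $m-2$.

Consider a solution over an alphabet $A$ of size $a\geq2$. For a message vector $x\in A^{m-2}$, let $c(x)\in A^{\mathcal F}$ list the symbols on the arcs leaving $s$. The symbols available at $t_{S,S'}$ depend only on the coordinates of $c(x)$ other than $S$ and $S'$. Since every receiver decodes, $c(x)$ and $c(x')$ differ in at least three coordinates whenever $x\neq x'$. The Hamming balls of radius one around these words are therefore disjoint, and
\[
a^{m-2}\bigl(1+m(a-1)\bigr)\leq a^m .
\]
Thus $m(a-1)\leq a^2-1$, that is, $a\geq m-1$.
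\end{proof}

It remains to choose the families. The constructions below are classical, and sharper estimates can be found in~\cite{EFF}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:network}, the first claim follows once we have a cover-free family with at least $p(q)+2$ members on $q$ points. Note that a family of triples is cover-free if any two of them share at most one point.

For $9\leq q\leq13$, take the twelve lines of the affine plane over $\F_3$ on nine of the points, and add the other $q-9$ points as singletons. This family is cover-free and has $q+3$ members, while $p(q)\leq q+1$ in this range.

For $q\geq14$, take all three-element subsets of $\Z/q\Z$ with sum zero. Two points lie in at most one of them. There are $q^2$ ordered triples with sum zero, and at most $3q$ have a repeated entry, so the family has at least $(q^2-3q)/6$ members. For $q\in\{14,15\}$ this exceeds $18=p(q)+2$. For $q\geq16$ it is at least $2q+2$, and $p(q)\leq2q$.

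For the second claim, let $m=\lfloor\frac12(27/23)^{q/2}\rfloor$, with $q$ large enough that $m\geq3$. Choose $2m$ random sets, putting each point in each set independently with probability $1/3$. The probability that a given one is contained in the union of two given others is
\[
\bigl(1-\tfrac13\cdot\tfrac23\cdot\tfrac23\bigr)^q=(23/27)^q .
\]
The expected number of such containments is at most $4m^3(23/27)^q\leq m$. Fix an outcome with at most $m$ of them and delete one set from each. At least $m$ sets remain. None is contained in the union of two others, and in particular they are distinct. By Lemma~\ref{lem:network}, the resulting network needs an alphabet of size at least $m-1$. Since $\sqrt{27/23}>1.083$, this is at least $1.08^q$ for large $q$.
\end{proof}

For $q=9$ the network has $88$ vertices, rate $10$ and no $K_{11}$ minor. The conjecture predicts a solution over $\F_9$, but every solution needs at least $11$ symbols.

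\section{Discussion}

The networks of Section~\ref{sec:lower} have a vertex cover of size $q+1$. For networks of this kind, the exponential growth in Theorem~\ref{thm:lower} is best possible up to the base.

\begin{theorem}\label{thm:cover}
If a network has a vertex cover $X$ of size $n$ that contains the source, then it has a linear solution over every finite field with at least $2^n$ elements.
\end{theorem}

\begin{proof}
Let $h$ be the rate. For nonempty $Y\subseteq X$, let $\lambda(Y)$ be the smaller of $h$ and the maximum number of arc-disjoint paths from $s$ to $Y$, with $\lambda(Y)=h$ if $s\in Y$. Add a new vertex $t_Y$, with $h$ arcs from each vertex of $Y$ and $h-\lambda(Y)$ further arcs from $s$. By Proposition~\ref{prop:jaggi}, some linear code delivers $h$ messages to all the new vertices. Let $W_v$ be the space of linear forms in the messages spanned by the symbols available at $v$. Then $\dim\sum_{v\in Y}W_v\geq\lambda(Y)$ for each $Y$. In particular, all receivers in $X$ decode.

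Let $t\notin X$ be a receiver and let $E_t$ be the set of arcs entering it. If $J\subseteq E_t$ is nonempty and $Y\subseteq X$ is its set of tails, then $\lambda(Y)\geq h-|E_t\setminus J|$. By Rado's theorem~\cite{Rado}, the largest rank obtainable by choosing, for each arc of $E_t$, one vector from the space at its tail is
\[
\min_{J\subseteq E_t}\Bigl(\dim\sum_{vt\in J}W_v+|E_t\setminus J|\Bigr)\geq h .
\]
So we can change the symbols on $E_t$ to make $t$ decode. Then $t$ can still send the same symbols as before, and nothing changes at any other vertex. Do this for all receivers outside $X$ and delete the new vertices.
\end{proof}

Several questions remain open. We do not know whether the field size is bounded, at all rates, by \emph{some} function of the order of the largest clique minor; by Theorem~\ref{thm:lower}, such a function must be at least exponential. We have also not decided the NC-Minor Conjecture for $3\leq q\leq8$, nor whether $\F_3$, or any fixed field, suffices for all planar networks. Our proof of Theorem~\ref{thm:face} needs the common face in Lemma~\ref{lem:rotation}, where the order of the terminals determines the order of the escape curves. The next case to examine is that of plane networks whose receivers lie on one face and whose source lies anywhere.

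\end{document}
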